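\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Lab{\mathbb{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\cL{\mathcal{L}}
\newcommand\bC{\mathbf{C}}
\newcommand\pc[2]{\langle #1,#2\rangle}
\newcommand\pf{\noindent\textbf{Proof}\hspace{5pt}}
\newcommand\qed{\hspace{\stretch{1}}$\Box$\par\medskip}

\begin{document}

\title{Homeomorphism of product measures on the Cantor set is Borel complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For a sequence $r=(r_n)$ in $(0,1)$ let $\mu_r$ be the law, on the
Cantor set $\{0,1\}^{\N}$, of independent tosses of coins with
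biases $r_n$. For constant sequences Mauldin asked whether two such
measures must be homeomorphic if each is a continuous image of the
other. Austin found a counterexample, and Yingst then found the
correct criterion. We consider arbitrary sequences, and answer in the
negative the following question:

\emph{Can Mauldin's criterion be repaired by adding to it some Borel
condition on the two sequences?}

In fact we determine the complexity of the problem exactly.
Homeomorphism of the measures $\mu_r$ is Borel bireducible with
isomorphism of countable graphs, and so is as hard as homeomorphism of
arbitrary measures on the Cantor set. This remains true for a family
of measures that are all continuous images of one another, and whose
biases are rational and tend to $1/2$ at any prescribed rate.
\end{abstract}

\section{Introduction}

Let $\Omega=\{0,1\}^{\N}$ be the Cantor set. A Borel measure $\nu$ on
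$\Omega$ is a \textbf{continuous image} of a measure $\mu$ if
$\nu=\mu\circ h^{-1}$ for some continuous $h:\Omega\to\Omega$. The two
measures are \textbf{homeomorphic} if $h$ can be taken to be a
homeomorphism.

On a cube, on the Hilbert cube and on the space of irrationals, all
probability measures that satisfy a few simple conditions are
homeomorphic, by theorems of Oxtoby and Ulam \cite{OU}, Oxtoby and
Prasad \cite{OP} and Oxtoby \cite{Ox}. The Cantor set is far more
rigid, and work on it has centred on product measures. For
$r\in(0,1)^{\N}$ we write $\mu_r$ for the product measure under which
the $n^{\rm th}$ coordinate equals $1$ with probability $r_n$. We call
it a \textbf{coin-tossing measure}, and a \textbf{Bernoulli measure}
if $r$ is constant.

Navarro-Berm\'udez \cite{Nav} showed that a Bernoulli measure of
rational or transcendental bias is homeomorphic to no other Bernoulli
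measure, apart from the one obtained by exchanging $0$ and $1$.
Non-trivially homeomorphic pairs with algebraic biases were found by
Navarro-Berm\'udez and Oxtoby \cite{NavOx}, building on Huang
\cite{Hu}, and by Dougherty, Mauldin and Yingst \cite{DM,DMY}. Mauldin
\cite[Problem 1065]{Mau} asked whether two Bernoulli measures are
homeomorphic as soon as each is a continuous image of the other.
Austin \cite{Aus} showed that there is a further arithmetical
obstruction, and Yingst \cite{Yin} then gave necessary and sufficient
conditions. In another direction, Akin \cite{Ak} classified his
`good' measures by their values on clopen sets; see \cite{ADMY,BK} for
the stationary measures to which this applies.

These results might suggest that independence is enough to make the
classification tractable, and that for general product measures it
remains only to find the right list of obstructions.

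\begin{prob}\label{prob}
Is there a Borel condition on $r,s\in(0,1)^{\N}$ which, together with
the requirement that $\mu_r$ and $\mu_s$ be continuous images of each
other, characterizes when they are homeomorphic? How complicated must
a complete invariant for coin-tossing measures be?
\end{prob}

We will show that there is no such condition, and that the invariants
must be as complicated as they could possibly be. Give the set of
graphs with vertex set $\N$ its usual topology as a closed subset of
$\{0,1\}^{\N\times\N}$.

\begin{theorem}\label{thm:main}
Let $(\varepsilon_n)$ be any sequence of positive numbers. There is a
continuous map $H\mapsto r^H$ from graphs on $\N$ to $(0,1)^{\N}$ with
the following properties.
\begin{enumerate}
\item The measures $\mu_{r^H}$ and $\mu_{r^{H'}}$ are homeomorphic if
and only if the graphs $H$ and $H'$ are isomorphic.
\item Every $r^H_n$ is rational, and $|r^H_n-\frac12|<\varepsilon_n$.
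\item The measures $\mu_{r^H}$ are all continuous images of one
another, and all take the same set of values on clopen sets.
\end{enumerate}
\end{theorem}

If $\sum\varepsilon_n$ is small then each of these measures has a
continuous density, uniformly close to $1$, with respect to the fair
coin measure.

Recall that an equivalence relation $E$ is \textbf{Borel reducible} to
another, $E'$, if there is a Borel map $f$ such that $x\,E\,y$ holds
exactly when $f(x)\,E'\,f(y)$. Isomorphism of countable structures in
any countable language is Borel reducible to isomorphism of graphs on
$\N$, and the latter is a complete analytic set of pairs, hence not
Borel \cite{FS,Gao}. Relations bireducible with it are called
\textbf{Borel complete}.

\begin{cor}\label{cor:main}
Homeomorphism of coin-tossing measures is Borel complete and complete
analytic. Homeomorphism of arbitrary Borel probability measures on
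$\Omega$ is Borel reducible to it. The first question in Problem
\ref{prob} has answer No.
\end{cor}

The descriptive complexity of isomorphism for general measures on the
clopen algebra of $\Omega$ was studied by Borodulin-Nadzieja and
D\v{z}amonja \cite{BD}, and Camerlo and Gao \cite{CG} proved that
homeomorphism of closed subsets of $\Omega$ is Borel complete. In those
settings one is free to do different things in different cylinders.
The difficulty with a product measure is that it looks the same, up to
a constant factor, in all cylinders of a given length. For
coin-tossing measures, Sasyk and T\"ornquist \cite{ST} proved a
non-classification theorem about a different, purely measurable
relation, orbit equivalence of the odometer. We do not use their
methods.

The rest of this section sets up notation and proves two elementary
lemmas. Section 2 describes the plan, and Sections 3 to 5 carry it out.

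A \textbf{space} will mean a compact metrizable zero-dimensional space
with a finite Borel measure of full support. We write $X\cong Y$ if
there is a measure-preserving homeomorphism from $X$ to $Y$, $X+Y$ for
the disjoint union, and $aX$ for $X$ with its measure multiplied by
$a>0$. In a countable product of probability spaces we may reorder the
factors, regroup them, and replace each by a homeomorphic one. A
\textbf{coin} is a two-point probability space, with weights $r_0$ for
tails and $r_1$ for heads; its \textbf{bias} is $r_1$. We will use
Vaught's back-and-forth criterion, which is proved by refining
partitions alternately on the two sides (compare \cite{DM}).

\begin{lem}\label{lem:vaught}
Let $\sim$ be a relation between clopen subsets of spaces $X$ and $Y$
such that $X\sim Y$ and related sets have equal measure. Suppose that
whenever $U\sim V$, every partition of either set into two clopen sets
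is matched by a partition of the other into two clopen sets related to
them. Then $X\cong Y$. \qed
\end{lem}

Given a set $\cP$ of odd primes, let $R$ be the ring of rationals whose
denominators have no prime factor in $\cP$. Note that $\frac12\in R$.
A \textbf{$\cP$-number} is a finite, possibly empty, product of members
of $\cP$. Each positive $x\in R$ is a unit of $R$ times a unique
$\cP$-number, which we call the \textbf{part} of $x$. A coin has
\textbf{type} $(a,b)$ if its weights $r_0,r_1$ lie in $R$ and have
parts $a,b$.

\begin{lem}\label{lem:primes}
There is an infinite set $\cP$ of odd primes such that every open
subinterval of $(0,1)$ contains
\begin{enumerate}
\item the bias of a coin of type $(a,b)$, for any coprime
$\cP$-numbers $a,b$;
\item the bias of a coin of type $(1,1)$ whose denominator is divisible
by $q$, for any prime $q\notin\cP$.
\end{enumerate}
\end{lem}

\pf We choose the members $3=p_1<p_2<\cdots$ of $\cP$ in turn. Once
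$p_1,\dots,p_n$ are known, consider the finitely many requirements in
which $a,b,q\le n$ and the interval has endpoints in $\frac1n\Z$. For
each of them, weak approximation gives a rational $r$ in the interval
that is $p$-adically as close as we like to $b$ for $p\mid b$, to $1-a$
for $p\mid a$, and to $\frac12$ for the other
$p\in\{p_1,\dots,p_n\}$. For a requirement of the second kind take
$a=b=1$, and make $r$ also $q$-adically close to $1/q$. Then $1-r$ and
$r$ have the required valuations at $p_1,\dots,p_n$. Choose $p_{n+1}$
larger than $p_n$ and than the denominators of all these $r$. No later
member of $\cP$ can then divide a numerator or denominator of $r$ or
$1-r$. \qed

We fix such a $\cP$ from now on.

\begin{dfn}
A countable product of coins of type $(1,1)$ is \textbf{neutral} if
infinitely many of the coins are fair and every prime $q\notin\cP$
divides infinitely many of their denominators.
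\end{dfn}

The next lemma says that neutral spaces are good in the sense of
\cite{Ak}, and its second assertion is a case of Akin's classification.

\begin{lem}\label{lem:neutral}
Let $U$ be a finite disjoint union of spaces $uG$, where each $u$ is a
positive unit of $R$ and each $G$ is neutral. Every non-negative
$x\in R$ not exceeding the mass of $U$ is the mass of a clopen subset
of $U$. Any two such unions of equal mass are homeomorphic.
\end{lem}

\pf For the first assertion we may use up the summands one at a time
and rescale, so assume that $U$ is neutral and $0<x<1$. Choose finitely
many of its coins so that the product $d$ of their denominators has
$dx\in\Z$. The weights $m_1,\dots,m_k$ of the product of these coins
sum to $1$ and generate the group $\frac1d\Z$. So there is a constant
$M$ such that every element of $\frac1d\Z\cap[0,1)$ has the form
$\sum c_im_i$ with integers $|c_i|\le M$. Applying this to the
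fractional part of $2^lx$ gives
\[x=\sum_i\big(\lfloor 2^lx\rfloor+c_i\big)2^{-l}m_i .\]
For large $l$ the coefficients lie between $0$ and $2^l$, and so with
$l$ further fair coins we obtain a clopen set of mass $x$.

A non-empty clopen subset of such a union is again such a union. Hence
the second assertion follows from Lemma \ref{lem:vaught}, applied to
the relation of having equal mass. \qed

For positive $x\in R$ we write $G_x$ for such a union of mass $x$. Thus
$G_1$ is homeomorphic to every neutral space, $G_x+G_y\cong G_{x+y}$,
and $uG_x\cong G_{ux}$ for positive units $u$.

\section{The ideas behind the construction}

Apart from Lemma \ref{lem:val}, this section is only motivation.

Austin's argument compares the measure of a clopen set with the
measures of its clopen subsets. For rational weights the simplest such
comparison is divisibility by a prime. For instance, Dougherty and
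Mauldin \cite{DM} observe that replacing one of infinitely many fair
coins by a coin of bias $\frac34$ changes the homeomorphism class,
since it creates a clopen set in which all clopen subsets have
numerator divisible by $3$. We attach this invariant to points.

Let $X$ be a countable product of coins with weights in $R$. For
$P\in\cP$ and $x\in X$, let $v_P(x)\in\N\cup\{\infty\}$ be the sum,
over all the coins, of the exponent of $P$ in the weight of the outcome
shown by $x$.

\begin{lem}\label{lem:val}
A measure-preserving homeomorphism between two such products preserves
every $v_P$.
\end{lem}

\pf We have $v_P(x)\ge k$ if and only if some cylinder around $x$ has
measure in $P^kR$. This happens if and only if $x$ has a clopen
neighbourhood all of whose clopen subsets have measure in $P^kR$. \qed

So each prime gives a counter that homeomorphisms must respect, and
counters can create dependence. Arrange the coins in consecutive
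groups, which we call gates. Suppose that each gate adds an `output' to
some counters, and that the next gate adds an `input' to the same
counters. On the level set where every input matches the preceding
output, the outcomes of the gates trace a path through a layered graph
of our choosing. In this way we can hope to plant inside a product
measure any compact zero-dimensional space, together with a family of
closed subsets, and such objects can encode graphs.

Unfortunately it is easy to plant too much. A space can be presented by
many layered graphs, and the measure has to forget which one was used.
Two things work against this. The level sets of a continuous counter
have positive measure, and these measures are themselves invariants.
Also, an integer-valued counter has extreme values, at which the
outcomes of individual coins can be read off and the gates taken apart.

We deal with both difficulties by multiplying by a fixed product of
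coins, the reservoir. It drives the counters to infinity almost
everywhere, while leaving their residues modulo chosen integers visible
on a closed null set. In its presence a suitable finite collection of
coins matters only through the set of vectors of residues that it can
produce (Proposition \ref{prop:exchange}). A finite group has no
extreme values, and subset sums can be made to fill every fibre but
one, and to meet that fibre in a prescribed set (Lemma
\ref{lem:bank}). We prescribe it so that every mismatch can be
attributed to dummy inputs and outputs, which remember nothing. A block
of gates then depends on the presentation only at its two ends (Lemma
\ref{lem:block}). Any two presentations can therefore be interleaved,
much as one intertwines Bratteli diagrams.

\section{Construction of the reservoir}

In this section $J$ is a countably infinite set and $N_j\ge2$ are
integers indexed by $j\in J$; they will be specified in Section 4. Put
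$\Lab=\prod_j\Z/N_j\Z$, and divide $\cP$ into triples $P_j,Q_j,Q'_j$
indexed by $J$.

\begin{dfn}\label{dfn:W}
Using Lemma \ref{lem:primes}, choose the following coins, all with
biases in $(\frac13,\frac23)$:
\begin{enumerate}
\item the fair coin, and for each prime $q\notin\cP$ a coin of type
$(1,1)$ with denominator divisible by $q$;
\item for each $j$, coins of the five types $(1,\kappa)$ with
\[\kappa\in\{P_j^{N_j},\ Q_j,\ Q'_j,\ P_jQ_j,\ P_jQ'_j\};\]
\item for each ordered pair $i\ne j$, a coin of type
$(P_i^{N_i},\,P_j^{N_j}Q_j)$.
\end{enumerate}
The \textbf{reservoir} $W$ is the product of infinitely many copies of
each of them. We write $\Lambda$ for the multiplicative monoid
generated by the numbers $\kappa$ in item 2.
\end{dfn}

Clearly $W\cong W^{\N}\cong G_1\times W$, and deleting finitely many
coins does not change $W$.

A \textbf{mark} is an element $\gamma\in\Lab$ with finitely many
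non-zero coordinates, all equal to $1$. A coin \textbf{carries}
$\gamma$ if its type is $(1,\prod_{\gamma_j=1}P_j)$. A \textbf{marked
product} is a space
\[X=W\times\prod_nc_n,\]
where each $c_n$ is a coin carrying a mark and each coordinate $j$ is
non-zero in only finitely many of these marks. The \textbf{label}
$\sigma(x)\in\Lab$ of a point is the sum of the marks of those $c_n$
that show heads. It is a continuous function of $x$. The \textbf{core}
$Z$ is the set on which all $v_{Q_j}$ and $v_{Q'_j}$ vanish. It has the
form $W_0\times\prod_nc_n$, where $W_0\subseteq W$ is closed and
contains the point showing only tails.

\begin{prop}\label{prop:label}
A measure-preserving homeomorphism between marked products maps core
onto core and preserves the labels of points in the core.
\end{prop}

\pf Fix $j$ and let $Z_j$ be the set where $v_{Q_j}=v_{Q'_j}=0$. By
Lemma \ref{lem:val} the homeomorphism preserves $Z_j$ and $v_{P_j}$. At
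a point of $Z_j$ each coin of $W$ contributes $0$ or $N_j$ to
$v_{P_j}$, and so
\[\sigma(x)_j\equiv v_{P_j}(x)\pmod{N_j}\qquad
\text{if $x\in Z_j$ and $v_{P_j}(x)<\infty$.}\]
Every coin of $W$ has an outcome whose weight is divisible by none of
$P_j,Q_j,Q'_j$. Changing all but finitely many coins of $W$ to such
outcomes shows that the points with $v_{P_j}<\infty$ are dense in
$Z_j$. By continuity the $j^{\rm th}$ coordinate of the label is
preserved on all of $Z_j$. Finally, $Z=\bigcap_jZ_j$. \qed

To construct homeomorphisms we use a calculus of splitting and merging,
in the spirit of the tree moves of \cite{DM}. For a $\cP$-number
$\lambda$ and a positive $x\in\lambda R$, define the \textbf{piece}
\[\pc{\lambda}{x}=\lambda G_{x/\lambda}\times W,\]
a space of mass $x$. Whenever we write a piece, its mass is required to
be positive.

\begin{lem}\label{lem:rules}
The following rules hold.
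\begin{enumerate}
\item[(R1)] $\pc{\lambda}{x}+\pc{\lambda}{y}\cong\pc{\lambda}{x+y}$,
and $xW\cong\pc{\lambda}{x}$ if $\lambda$ is the part of $x$.
\item[(R2)] If a coin of $W$ has weights $r_0,r_1$ and type $(a,b)$,
then $\pc{\lambda}{x}\cong\pc{\lambda a}{r_0x}+\pc{\lambda b}{r_1x}$.
\item[(R3)] If $\kappa\in\Lambda$, then
$\pc{\lambda}{x}+\pc{\lambda\kappa}{y}\cong\pc{\lambda}{x+y}$.
\item[(R4)] If $\nu\in\lambda\Lambda\cap\lambda'\Lambda$ and
$y\in\nu R$, then
$\pc{\lambda}{x}+\pc{\lambda'}{x'}\cong
\pc{\lambda}{x-y}+\pc{\lambda'}{x'+y}$.
\end{enumerate}
\end{lem}

\pf Rule (R1) follows from the properties of $G_x$. So does (R2), since
$W\cong r_0W+r_1W$ and $r_0/a$, $r_1/b$ are units.

For (R3), suppose first that $W$ has a coin of type $(1,\kappa)$, with
weights $r_0,r_1$. Put $z=y/r_1\in\lambda R$. If $r_0z<x$ then
\[\pc{\lambda}{x+y}\cong\pc{\lambda}{x-r_0z}+\pc{\lambda}{z}
\cong\pc{\lambda}{x}+\pc{\lambda\kappa}{y}\]
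by (R1) and (R2). For general $y$, split $\pc{\lambda\kappa}{y}$ into
$2^l$ equal pieces, with $l$ large, and absorb them one at a time. If
(R3) holds for $\kappa$ and $\kappa'$, then for any small positive
$z\in\lambda\kappa R$ we have
\begin{align*}
\pc{\lambda}{x}+\pc{\lambda\kappa\kappa'}{y}
&\cong\pc{\lambda}{x-z}+\pc{\lambda\kappa}{z}+\pc{\lambda\kappa\kappa'}{y}\\
&\cong\pc{\lambda}{x-z}+\pc{\lambda\kappa}{z+y}\cong\pc{\lambda}{x+y}.
\end{align*}
So (R3) holds throughout $\Lambda$.

In (R4) we may assume by symmetry that $y>0$. Then (R3) shows that both
sides are homeomorphic to
$\pc{\lambda}{x-y}+\pc{\nu}{y}+\pc{\lambda'}{x'}$. \qed

The \textbf{sumset} of a finite list of marks is the set of sums in
$\Lab$ of all its sublists, including the empty one. The list is
\textbf{ample} if every coordinate $j$ that is non-zero in one of its
entries is non-zero in at least $N_j-1$ of them.

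\begin{prop}\label{prop:exchange}
Let $F$ and $F'$ be finite products of coins whose marks form ample
lists with the same sumset. Then $F\times W\cong F'\times W$.
\end{prop}

\pf The finite set $J_0$ of coordinates used by the marks is determined
by the sumset, so it is the same for both lists. Let $\cL$ and $\cL'$
be the sets of parts of the weights of $F$ and $F'$. Their members are
products of the $P_j$ with $j\in J_0$, and both sets contain $1$. By
(R1),
\[F\times W\cong\sum_{\lambda\in\cL}\pc{\lambda}{x_\lambda},\]
and similarly for $F'$. Let $L$ exceed every $N_j$ with $j\in J_0$ and
every exponent occurring in a member of $\cL\cup\cL'$.

We first arrange that both sums are indexed by $\cL\cup\cL'$. Let
$\lambda'\in\cL'\setminus\cL$ and take a positive $y\in\lambda'R$.
Split $\pc{\lambda'}{y}$ by (R2), tossing the coin of type
$(P_i^{N_i},P_j^{N_j}Q_j)$ exactly $2L$ times for each ordered pair
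$i\neq j$ in $J_0$. This gives finitely many pieces
$\pc{\lambda'\kappa}{\,\cdot\,}$. In each of them $\kappa$ is a product
of numbers $P_j^{N_j}$ and $Q_j$, and for every such pair either
$P_i^L\mid\kappa$ or $(P_jQ_j)^L\mid\kappa$. We claim that
$\lambda'\kappa\in\lambda\Lambda$ for some $\lambda\in\cL$.

Suppose that $P_i^L\mid\kappa$ for all $i\in J_0$. As the sumsets
agree, there is $\lambda\in\cL$ whose exponents are congruent to those
of $\lambda'$ modulo the $N_j$. Then $\lambda'\kappa/\lambda$ is a
product of numbers $P_j^{N_j}$ and $Q_j$, and so lies in $\Lambda$.

Otherwise there is $i\in J_0$ such that $(P_jQ_j)^L\mid\kappa$ for all
$j\in J_0\setminus\{i\}$. By ampleness, choose $\lambda\in\cL$ in which
the exponent of $P_i$ is the least non-negative residue, modulo $N_i$,
of its exponent in $\lambda'$. In $\lambda'\kappa/\lambda$ the exponent
of $P_i$ is a non-negative multiple of $N_i$. For the other $j\in J_0$
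the exponent of $P_j$ is non-negative and that of $Q_j$ exceeds $N_j$.
Using the generators $P_j^{N_j}$, $P_jQ_j$ and $Q_j$ we see again that
$\lambda'\kappa/\lambda\in\Lambda$. This proves the claim.

If $y$ is small, (R3) now lets us split all these pieces off from the
pieces $\pc{\lambda}{x_\lambda}$, leaving positive masses behind, and
we can reassemble them into $\pc{\lambda'}{y}$. Doing this for each
$\lambda'$, and then with $F$ and $F'$ exchanged, gives
\[F\times W\cong\sum_{\lambda\in\cL\cup\cL'}\pc{\lambda}{y_\lambda},
\qquad
F'\times W\cong\sum_{\lambda\in\cL\cup\cL'}\pc{\lambda}{y'_\lambda},\]
where $\sum y_\lambda=\sum y'_\lambda=1$.

It remains to adjust the masses. Put $Q=\prod_{j\in J_0}Q_j^L$ and
$Q'=\prod_{j\in J_0}(Q'_j)^L$. For $\lambda\in\cL\cup\cL'$, both
$\lambda Q$ and $\lambda Q'$ lie in $\Lambda\cap\lambda\Lambda$. So
(R4) can transfer any sufficiently small amount in $\lambda QR$ or
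$\lambda Q'R$ between the pieces indexed by $1$ and $\lambda$. Since
$Q$ and $Q'$ are coprime,
\[y'_\lambda-y_\lambda\in\lambda R=\lambda QR+\lambda Q'R .\]
Hence the vector $(y'_\lambda-y_\lambda)$ is the net effect of a finite
list of transfers, if we ignore positivity. Divide each transfer by
$2^l$ and run through the list $2^l$ times. Every intermediate vector
of masses is then within $O(2^{-l})$ of the segment joining
$(y_\lambda)$ to $(y'_\lambda)$. For large $l$ all its entries are
positive, so (R4) applies at every step. \qed

Our last result on the reservoir is needed only to make the coins
nearly fair.

\begin{prop}\label{prop:fair}
Let $W'$ be a countable product of coins with biases in $(0.45,0.55)$.
Suppose that its types are exactly those occurring in $W$, each
occurring infinitely often, and that its coins of type $(1,1)$ form a
neutral space. Then $W'\cong W$.
\end{prop}

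\pf For each type $(a,b)$ in $W$, the numbers $a$ and $b$ are coprime
members of $\Lambda$. If $r_0,r_1$ and $r'_0,r'_1$ are the weights of
two coins of this type, then $r_0-r'_0=r'_1-r_1$ lies in
$aR\cap bR=abR$. By (R1), (R4) and (R2), it follows that
$c\times W\cong W$ for every coin $c$ of $W'$. Since $W\cong W^{\N}$,
we get
\begin{equation}\label{eq:absorb}
B\times W\cong W\quad\text{for every product $B$ of some of the coins of $W'$.}
\end{equation}

We claim that if $r_0,r_1$ are the weights of a coin of $W$, then every
non-empty clopen $U\subseteq W'$ has a clopen partition $U_0,U_1$ with
$U_i\times W\cong r_i(U\times W)$. It is enough to prove this for
cylinders. Each of these is a multiple of a space satisfying the
hypotheses on $W'$, so we may assume that $U=W'$.

Take two coins of $W'$ of the same type $(a,b)$ as the given coin. Let
$m_0$ and $m_1$ be the probabilities of two tails and of two heads, and
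put $y_i=r_i-m_i$. Then $y_i>0$, because $m_i<\frac13<r_i$. Both $r_0$
and $m_0$ lie in $aR$ and are congruent to $1$ modulo $bR$, so
$y_0\in abR$. Likewise $y_1\in abR$. The event that the two coins
differ is homeomorphic to
\[ab\,G_{(y_0+y_1)/ab}\times B\ \cong\
\big(ab\,G_{y_0/ab}\times B\big)+\big(ab\,G_{y_1/ab}\times B\big),\]
where $B$ is the product of the remaining coins not of type $(1,1)$.
Let $U_0$ consist of the first summand and the event of two tails, and
let $U_1$ be its complement. By (\ref{eq:absorb}) and (R2),
\[U_0\times W\cong\pc{a^2}{m_0}+\pc{ab}{y_0},\qquad
r_0W\cong\pc{a^2}{r_0^2}+\pc{ab}{r_0r_1}.\]
These spaces have equal mass, and $m_0-r_0^2\in a^2R\cap bR=a^2bR$. So
they are homeomorphic by (R4). The same argument applies to $U_1$, and
the claim follows.

For clopen $U\subseteq W'$ and $V\subseteq W$, write $U\sim V$ if
$U\times W\cong V$. Then $W'\sim W$ by (\ref{eq:absorb}). If $U\sim V$,
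a partition of $U$ obviously induces a matching partition of $V$.
Conversely, transport a partition of $V$ to $U\times W$. Its members
are unions of sets $U^t\times[w]$, where the $U^t$ form a clopen
partition of $U$ and the $[w]$ are the cylinders on the first $n$ coins
of $W$, for some $n$. Applying the claim $n$ times divides each $U^t$
into clopen sets $U^{t,w}$ with
\[U^{t,w}\times W\cong m_w(U^t\times W)\cong U^t\times[w],\]
where $m_w$ is the mass of $[w]$. Grouping these sets gives a matching
partition of $U$. Now apply Lemma \ref{lem:vaught}. \qed

\section{Construction of the gates}

We begin by choosing the group of labels.

\begin{lem}\label{lem:wire}
For each $k\ge1$ there are a group $E_k=(\Z/2\Z)^d$ and disjoint
subsets $S_k,I_k,O_k$ of $E_k$ such that $|S_k|=k$ and
\[I_k+O_k=E_k\setminus\{0\},\qquad I_k+I_k=O_k+O_k=E_k.\]
\end{lem}

\pf Fix any $S_k$, and put each other element into $I_k$ or $O_k$
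independently at random. For $c\ne0$, at least $2^{d-1}-k$ cosets of
$\{0,c\}$ avoid $S_k$. Each of these witnesses that $c$ lies in a given
one of the three sums with probability at least $\frac14$,
independently of the others. So the probability that some $c\neq 0$ is
missing from some sum is at most $3\cdot2^d(3/4)^{2^{d-1}-k}$, which is
less than $1$ for large $d$. The assertions about $0$ hold because
$I_k$ and $O_k$ are then non-empty and disjoint. \qed

The members of $S_k$ will be the genuine states, and those of $I_k$ and
$O_k$ the dummy inputs and outputs. Let $\Phi_k=(\Z/2\Z)^k$, which we
identify with $\{0,\dots,2^k-1\}$ by binary expansion; its members are
called \textbf{flags}. Put
\[V_k=E_k\times\Phi_k\times E_{k+1},\qquad n_k=4|V_k|,\qquad
T_k=\Z/(n_k-2)\Z .\]
We apply Section 3 with
\[\Lab=\prod_{k\ge1}(E_k\times\Phi_k\times T_k),\]
so that $J$ indexes the cyclic factors of the groups $E_k$ and $\Phi_k$
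together with the groups $T_k$. We regard $V_k\times T_k$ as a subgroup
of $\Lab$. Every element of $V_k\times\{1\}$ is then a mark. Note that
consecutive subgroups overlap in $E_{k+1}$.

\begin{lem}\label{lem:bank}
If $A\subseteq V_k$ and $A+A=V_k$, then there is a list of $n_k$ marks
from $A\times\{1\}$, including all of them, whose sumset is
\[(A\times\{1\})\ \cup\ \big(V_k\times(T_k\setminus\{1\})\big).\]
\end{lem}

\pf Write $n=n_k$. List each member of $A\times\{1\}$ four times, and
fill the remaining places with copies of the first. Every entry occurs
an even number of times, so the $V_k$-components sum to $0$. Hence a
sublist and its complement have the same sum in $V_k$.

The $T_k$-component of the sum of a sublist is its length $t$ modulo
$n-2$. This is $1$ only for $t=1$ and $t=n-1$, and these lengths give
exactly $A\times\{1\}$. Every other residue is represented by some $t$
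with $2\le t\le n-2$. We must show that sublists of such a length give
all of $V_k$, and by taking complements we may assume that $t\le n/2$.
Set aside two copies of each mark, and choose any $t-2$ of the other
entries, of which there are at least $n/2$. Since $A+A=V_k$, two of the
entries set aside will complete the sum to any desired element. \qed

\begin{dfn}
A \textbf{pattern} $\bC$ is a compact metrizable zero-dimensional
topological space $C=C_0$ together with non-empty closed subsets
$C_1,C_2,\dots$. Two patterns are \textbf{isomorphic} if some
homeomorphism carries each $C_\phi$ onto the corresponding set. A
\textbf{coding} of $\bC$ is a sequence of locally constant maps
$f_k:C\to S_k$ $(k\ge1)$ that separates points and in which each $f_k$
is a function of $f_{k+1}$.
\end{dfn}

Given a pattern and a coding, let $A_k$ be the set of triples
$(\alpha,\phi,\beta)\in V_k$ for which there is a point $z\in C_\phi$,
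called a \textbf{witness}, such that
\begin{itemize}
\item $\alpha\in I_k$ or $\alpha=f_k(z)$; and
\item $\beta\in O_{k+1}$, or else $\phi=0$ and $\beta=f_{k+1}(z)$.
\end{itemize}
Since $A_k$ contains $I_k\times\Phi_k\times O_{k+1}$, we have
$A_k+A_k=V_k$. The $k^{\rm th}$ \textbf{gate} is a product of $n_k$
coins carrying the marks that Lemma \ref{lem:bank} provides for $A_k$.
Let $X(\bC,f)$ be the product of $W$ and all the gates. It is a marked
product, and the marks of any finite set of gates form an ample list.
Nothing below depends on which coins are chosen to carry the marks.

At a point of $X(\bC,f)$, the marks of the heads in gate $k$ sum to
some $(\alpha_k,\phi_k,\beta_k,t_k)\in V_k\times T_k$, and
$(\alpha_k,\phi_k,\beta_k)\in A_k$ if $t_k=1$. The label of the point
consists of all the $\phi_k$ and $t_k$, together with
\[w_1=\alpha_1,\qquad w_k=\beta_{k-1}+\alpha_k\in E_k\quad(k\ge2).\]
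Thus $w_k=0$ means that $\beta_{k-1}=\alpha_k$.

\begin{lem}\label{lem:run}
Suppose that $(\alpha_i,\phi_i,\beta_i)\in A_i$ for $k\le i\le l$, and
that $\beta_{i-1}=\alpha_i$ for $k<i\le l$. Then
$\phi_k=\dots=\phi_{l-1}=0$. Any witness $z$ for the last triple is a
witness for all of them, and $\alpha_i=f_i(z)$ for $k<i\le l$.
\end{lem}

\pf Choose witnesses $z_i$, with $z_l=z$. For $k<i\le l$ the element
$\beta_{i-1}=\alpha_i$ lies in $(O_i\cup S_i)\cap(I_i\cup S_i)=S_i$.
Hence $\phi_{i-1}=0$ and $f_i(z_{i-1})=\alpha_i=f_i(z_i)$. Since each
map of the coding determines the earlier ones, $z_i$ and $z$ have the
same images under $f_i$ and $f_{i+1}$ whenever $k\le i<l$. \qed

\begin{lem}\label{lem:block}
For $a<b$, the sumset of the marks in gates $a,\dots,b-1$ depends on
the coding only through $f_a$ and $f_b$.
\end{lem}

\pf Consider a vector with components $w_i\in E_i$ for $a\le i\le b$,
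and $\phi_i\in\Phi_i$, $t_i\in T_i$ for $a\le i<b$. By Lemma
\ref{lem:bank}, it lies in the sumset if and only if we can choose
$\alpha_i\in E_i$ and $\beta_i\in E_{i+1}$ so that
\[\alpha_a=w_a,\qquad\beta_{i-1}+\alpha_i=w_i\quad(a<i<b),\qquad
\beta_{b-1}=w_b,\]
and $(\alpha_i,\phi_i,\beta_i)\in A_i$ whenever $t_i=1$.

Divide the indices $i$ with $t_i=1$ into maximal runs $k,\dots,l$ of
consecutive indices for which $w_{k+1}=\dots=w_l=0$. We claim that the
choice is possible if and only if, for each run,
$\phi_k=\dots=\phi_{l-1}=0$ and there is $z\in C_{\phi_l}$ such that
\begin{enumerate}
\item if $k=a$, then $w_a\in I_a$ or $w_a=f_a(z)$;
\item if $l=b-1$, then $w_b\in O_b$, or else $\phi_l=0$ and
$w_b=f_b(z)$.
\end{enumerate}
This will prove the lemma, as no other $f_i$ is mentioned.

The conditions are necessary by Lemma \ref{lem:run}. Suppose that they
hold. Within each run put $\beta_{i-1}=\alpha_i=f_i(z)$ for $k<i\le l$.
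For each remaining $i$ with $a<i<b$, choose $\beta_{i-1}$ and
$\alpha_i$ with sum $w_i$ as follows. If $t_{i-1}=t_i=1$ then
$w_i\ne0$, and Lemma \ref{lem:wire} lets us take $\beta_{i-1}\in O_i$
and $\alpha_i\in I_i$. If $t_{i-1}\ne1$, take any $\alpha_i\in I_i$ and
solve for $\beta_{i-1}$. If $t_{i-1}=1$ and $t_i\ne1$, take any
$\beta_{i-1}\in O_i$ and solve for $\alpha_i$. The point $z$ chosen for
a run is then a witness for every triple in that run. \qed

We can now show that the measure forgets the coding.

\begin{prop}\label{prop:forget}
If $\bC$ and $\bC'$ are isomorphic patterns, with any codings $f$ and
$f'$, then $X(\bC,f)\cong X(\bC',f')$.
\end{prop}

\pf Transporting $f'$ by the isomorphism does not change the sets
$A_k$, so we may assume that $\bC=\bC'$. Also $f_1=f'_1$, because $S_1$
is a single point.

Suppose first that $f_k=f'_k$ for infinitely many $k$, say for
$1=k_1<k_2<\cdots$. Let $F_m$ and $F'_m$ be the products of gates
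$k_m,\dots,k_{m+1}-1$ for the two codings. By Lemma \ref{lem:block} and
Proposition \ref{prop:exchange}, $F_m\times W\cong F'_m\times W$. Since
$W\cong W^{\N}$,
\[X(\bC,f)\cong\prod_m(F_m\times W)\cong\prod_m(F'_m\times W)
\cong X(\bC,f').\]

In general it now suffices to find a coding $g$ that agrees infinitely
often with each of $f$ and $f'$. Put $g_1=f_1$, and suppose that $g_a$
has been defined. By compactness, $g_a$ is a function of both $f_b$ and
$f'_b$ for some $b>a$. For $a<k<b$ let $g_k$ be $g_a$ followed by an
injection of $S_a$ into $S_k$, and let $g_b$ be $f_b$ or $f'_b$.
Repeat, alternating between these two choices. \qed

On the other hand, the measure remembers a good deal about the pattern.

\begin{prop}\label{prop:remember}
If $X(\bC,f)\cong X(\bC',f')$, then there are compact metrizable spaces
$Y$ and $Y'$, continuous open surjections $\pi:Y\to C$ and
$\pi':Y'\to C'$, and a homeomorphism $h:Y\to Y'$ such that
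\[h(\pi^{-1}(C_\phi))=(\pi')^{-1}(C'_\phi)\qquad\text{for all }\phi.\]
\end{prop}

\pf Let $Y$ be the closed set of points in the core of $X(\bC,f)$ at
which $t_k=1$ for all $k$ and $w_k=0$ for all $k\ge2$. By Lemma
\ref{lem:run} and compactness, for each $x\in Y$ there is a unique
point $\pi(x)\in C$ with $f_k(\pi(x))=\alpha_k(x)$ for all $k\ge2$. The
map $\pi$ is continuous.

For $z\in C$, say that gate $k$ \textbf{follows} $z$ if exactly one of
its coins shows heads and that coin carries
$(f_k(z),0,f_{k+1}(z),1)$. Letting every gate follow $z$, and choosing
any point of $W_0$, shows that $\pi$ is onto. Suppose that $x\in Y$,
$k\ge2$ and $f_k(z)=f_k(\pi(x))$. Keep the outcomes of $x$ on $W$ and
on the gates before the $k^{\rm th}$, and let all the other gates
follow $z$. This gives a point of $Y$ over $z$, so $\pi$ is open.

For $\phi<2^k$, let $D_{k,\phi}$ be the set of points in the core with
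\[t_1=\dots=t_k=1,\qquad w_2=\dots=w_k=0,\qquad\phi_k=\phi.\]
We claim that $x\in Y$ has $\pi(x)\in C_\phi$ if and only if $x$ is the
limit of a sequence $x_m\in D_{k_m,\phi}$ with $k_m\to\infty$.

If $\pi(x)\in C_\phi$ and $k$ is large, change only the outcomes in
gate $k$, so that its only head carries $(f_k(\pi(x)),\phi,\beta,1)$
for some $\beta\in O_{k+1}$. The resulting points lie in $D_{k,\phi}$
and converge to $x$. Conversely, given such a sequence, Lemma
\ref{lem:run} provides $z_m\in C_\phi$ with $f_i(z_m)=\alpha_i(x_m)$
for $2\le i\le k_m$. For fixed $i\geq 2$ and large $m$ this equals
$\alpha_i(x)=f_i(\pi(x))$. So $z_m\to\pi(x)$, and $\pi(x)\in C_\phi$
because $C_\phi$ is closed.

Define $Y'$, $\pi'$ and $D'_{k,\phi}$ in the same way. The sets $Y$ and
$D_{k,\phi}$ are defined purely in terms of the core and the labels. By
Proposition \ref{prop:label}, a measure-preserving homeomorphism
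carries them onto $Y'$ and $D'_{k,\phi}$. By the claim, its restriction
to $Y$ is the required $h$. \qed

\section{Construction of the reduction}

It remains to encode a graph by a pattern, robustly enough that the
conclusion of Proposition \ref{prop:remember} recovers it. We use the
tree of finite tuples of vertices, an idea that goes back to Friedman
and Stanley \cite{FS}, compactified so that each node is the limit of
its children.

Let $C$ be the set of all finite or infinite sequences of triples
$(v,m,e)\in\N^3$, including the empty sequence $\emptyset$. For finite
$s$ let $[s]$ be the set of sequences extending $s$, including $s$
itself. Give $C$ the topology generated by the sets $[s]$ and their
complements. Identifying a sequence with its set of finite initial
segments makes $C$ a closed subset of a countable power of $\{0,1\}$.
So $C$ is compact, metrizable and zero-dimensional. Any sequence of
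distinct one-term extensions of $s$ converges to $s$.

The \textbf{diagram} of a finite tuple of vertices in a graph records
its length, which of its entries are equal and which are adjacent.
Number all possible diagrams by natural numbers. Given a graph $H$ on
$\N$, call a sequence with terms $(v_i,m_i,e_i)$ \textbf{truthful} if
each $e_n$ is the number of the diagram of $(v_1,\dots,v_n)$ in $H$.
The entries $m_i$ serve only to repeat each extension infinitely often.

For $n\ge1$ and $e\in\N$, let $K_{n,e}$ consist of all sequences of
length less than $n$ and those of length exactly $n$ with $e_n=e$. Let
$\bC^H$ be the pattern on $C$ in which $C_1$ is the set of truthful
sequences and $C_2,C_3,\dots$ is a fixed enumeration of the $K_{n,e}$.
All these sets are closed, contain $\emptyset$, and contain the initial
segments of their members.

Enumerate the finite sequences as $s_1=\emptyset,s_2,\dots$, each after
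its proper initial segments. Identify $S_k$ with $\{s_1,\dots,s_k\}$,
and let $f_k(z)$ be the longest member of this set that is an initial
segment of $z$. Then $f$ is a coding. Put $X^H=X(\bC^H,f)$.

\begin{prop}\label{prop:graph}
We have $X^H\cong X^{H'}$ if and only if $H$ and $H'$ are isomorphic.
\end{prop}

\pf An isomorphism from $H$ to $H'$, applied to the entries $v_i$,
gives an isomorphism from $\bC^H$ to $\bC^{H'}$. So $X^H\cong X^{H'}$
by Proposition \ref{prop:forget}.

Conversely, suppose that $X^H\cong X^{H'}$, and take $Y$, $\pi$, $\pi'$
and $h$ from Proposition \ref{prop:remember}. For $x\in Y$, the
sequences $\pi(x)$ and $\pi'(h(x))$ belong to corresponding closed sets
of the two patterns. Now $K_{1,0}\cap K_{1,1}=\{\emptyset\}$, and
$K_{n,e}\setminus K_{n,e+1}$ is the set of sequences of length $n$ with
$e_n=e$. Hence if one of $\pi(x)$ and $\pi'(h(x))$ is finite and
truthful for its graph, then so is the other, and their tuples of
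vertices have the same diagram. In this situation write
$\pi(x)\approx\pi'(h(x))$. Since $\pi$ is onto,
$\emptyset\approx\emptyset$.

Suppose that $s\approx s'$ by way of $x$, and let $v$ be any vertex of
$H$. For a suitable $e$, the sequences $z_m$ obtained by appending
$(v,m,e)$ to $s$ are truthful, and they converge to $s$ as
$m\to\infty$. Since $\pi$ is an open surjection, there are $x_m\to x$
with $\pi(x_m)=z_m$. Then $z'_m=\pi'(h(x_m))$ converges to $s'$, so it
lies in $[s']$ for large $m$. Moreover $z_m\approx z'_m$, so $z'_m$ is
exactly one term longer than $s'$.

Thus any related pair of sequences extends to a related pair that
includes any prescribed vertex of $H$. By symmetry the same is true for
$H'$. Going back and forth, we obtain enumerations, with repetitions
allowed, of the vertices of $H$ and of $H'$ whose corresponding initial
segments have the same diagrams. These define an isomorphism. \qed

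\noindent\textbf{Proof of Theorem \ref{thm:main}}\hspace{5pt}
We may assume that every $\varepsilon_n<0.05$. Using Lemma
\ref{lem:primes}, fill the even positions $n$ with coins whose biases
are within $\varepsilon_n$ of $\frac12$ and whose product $W'$
satisfies the hypotheses of Proposition \ref{prop:fair}. Use the odd
positions for the coins of the gates of $X^H$, in order. At each odd
position $n$ take a coin carrying the required mark, with bias within
$\varepsilon_n$ of $\frac12$, chosen by a fixed rule depending only on
$n$ and the mark. This defines $r^H$, and assertion 2 holds. Since
$W'\cong W$, we have $(\Omega,\mu_{r^H})\cong X^H$, and assertion 1 is
Proposition \ref{prop:graph}.

If $z$ is a witness for a triple in $A_k$, then so is its initial
segment $f_{k+1}(z)$. Hence $A_k$ depends only on which of
$s_1,\dots,s_{k+1}$ are truthful, and so on a finite part of $H$. The
size $n_k$ of the gate does not depend on $H$ at all. Therefore each
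$r^H_n$ depends on a finite part of $H$, and $H\mapsto r^H$ is
continuous.

Finally, each $\mu_{r^H}$ has a neutral subproduct $G$, onto which it
projects. By Lemma \ref{lem:neutral}, $G$ has successively finer clopen
partitions whose members have the same masses as the cylinders of
$\mu_{r^{H'}}$. These define a continuous map carrying the measure of
$G$ to $\mu_{r^{H'}}$. The same lemma shows that the values of
$\mu_{r^H}$ on clopen sets are exactly the elements of $R\cap[0,1]$.
This proves assertion 3. \qed

\noindent\textbf{Proof of Corollary \ref{cor:main}}\hspace{5pt}
Assign to a probability measure $\mu$ on $\Omega$ the countable Boolean
algebra of clopen sets, with a predicate $\mu(U)<q$ for each rational
$q$. This assignment is Borel. By Stone duality, two measures are
homeomorphic exactly when their structures are isomorphic. So
homeomorphism of arbitrary measures is Borel reducible to isomorphism
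of graphs, which by Theorem \ref{thm:main} is continuously reducible to
homeomorphism of coin-tossing measures. This proves the first two
sentences of the corollary. A Borel condition as in Problem \ref{prob}
would, by assertions 1 and 3 of the theorem, pull back to a Borel
definition of graph isomorphism, which is impossible. \qed

We close by noting that every choice in the construction can be made by
a finite search. So if $(\varepsilon_n)$ is a computable sequence of
rationals, then $r^H$ is computable from $H$, uniformly. The
construction does rely on the freedom to put infinitely many primes
into the denominators of the biases, and we do not know whether Theorem
\ref{thm:main} holds with all biases dyadic.

\end{document}
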